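\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zi}{\mathbb Z[i]}
\newcommand{\F}{\mathbb F}
\newcommand{\cW}{\mathcal W}
\newcommand{\abs}[1]{\lvert#1\rvert}

\numberwithin{equation}{section}

\title{A Checksum Construction for Large Subsets of Integer Grids
with No Isosceles Right Triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(n)$ denote the maximum number of points of the $n\times n$ integer grid
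no three of which form an isosceles right triangle. Using binary expansions in
base $1+i$ and a system of checksums, each of which is used twice, we prove
that $F(n)=\Omega(n^{1.551})$. This improves the exponent $1.317\ldots$ of
K\'arolyi and Solymosi and the more recent exponent $1.365\ldots$ of Korsky.
Whether $F(n)=n^{2-o(1)}$ remains open.
\end{abstract}

\section{Introduction}

How large can a set of lattice points be if it contains no similar copy of a
given triple? For a 3-term arithmetic progression, the digit constructions of
Salem and Spencer \cite{SalemSpencer} and of Behrend \cite{Behrend} give
subsets of $\{1,\ldots,N\}$ of size $N^{1-o(1)}$. Both rely on the middle term
being a convex combination of the other two. A noncollinear triple has no such
property, and the known constructions are much smaller. The simplest case in
the square lattice is the isosceles right triangle (IRT), allowed to have any
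size and orientation; see \cite{ShkredovSolymosi}.

Write $F(n)$ for the largest cardinality of an IRT-free set in
$\{0,1,\ldots,n-1\}^2$. Pilatte \cite{Pilatte} proved that
$F(n)\ll n^2/(\log n)^{1+\eta}$ for some $\eta>0$. As an axis-parallel corner
is an IRT, the corners theorem of Jaber, Liu, Lovett, Ostuni and Sawhney
\cite{JLLOS} gives the stronger estimate
\[
  F(n)\ll n^2\exp\bigl(-(\log n)^{\eta}\bigr)
\]
for some $\eta>0$. As for lower bounds, K\'arolyi and Solymosi \cite{KS}
obtained $F(n)\ge n^{1.3178\ldots-o(1)}$ from a carry-free alphabet of $281$
Gaussian integers equipped with a peeling order. Korsky \cite{Korsky} raised
the exponent to $2\log_53=1.3652\ldots$ by observing that an IRT becomes an
arithmetic progression modulo $2-i$. Here we show that
\[
  F(n)\gg n^{1.5514}.
\]
For comparison, Korsky's argument turns any progression-free subset of
$\F_5^d$ of size $\mu^d$ into the exponent $2\log_5\mu$ (see \cite{EHPS,ER} for
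constructions of progression-free sets). It would need $\mu>3.48$ to reach our
bound.

We work with the prime $1+i$ instead, and the construction has three
ingredients. The first is that the hypotenuse of an IRT is $1+i$ times a leg.
In base $1+i$, the endpoints of the hypotenuse therefore share one more digit
than the three vertices do, and where the vertices first differ their digits
form a skew corner. The second is a pair of check functions that excludes skew
corners. One function has to agree at the endpoints of the hypotenuse, the
other at the endpoints of a leg. The third ingredient, which is the main new
idea, is to prescribe only the \emph{sum} of the two functions, evaluated at
different places of the expansion. If the places are suitably interlaced, then
each summand in turn is known to cancel just when the other one is needed, so
two checks cost as much as one.

Section~\ref{sec:ingredients} contains the general construction, together with
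a three-dimensional example that already gives the exponent $4/3$.
In Section~\ref{sec:scheme} we derive check functions from a variant of the
peeling orders of \cite{KS} and reach the exponent $1.5458\ldots$.
Section~\ref{sec:nested} refines this to the main result,
Theorem~\ref{thm:main}. No computer search is involved.

\section{The ingredients of the checksum construction}
\label{sec:ingredients}

We regard $\Z^2$ as the ring $\Zi$ and put $\beta=1+i$ throughout.

\begin{observation}
\label{obs:irt}
The vertices of any isosceles right triangle can be labelled $a,b,c$, with the
right angle at $b$, so that
\begin{equation}
\label{eq:irt}
  c-a=\beta(b-a).
\end{equation}
\end{observation}

\begin{proof}
We have $c-b=\pm i(b-a)$, and interchanging $a$ and $c$ reverses the sign.
With the positive sign this is \eqref{eq:irt}.
\end{proof}

Let $D_\ell$ be the set of sums $z=\sum_{j=0}^{\ell-1}z_j\beta^j$ with digits
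$z_j\in\{0,1\}$, and put $z_j=0$ for $j\ge\ell$. The digits $0$ and $1$
represent the two classes of $\Zi/\beta\Zi=\F_2$. Hence $z$ determines its
digits, and we may view them as elements of $\F_2$. Summing a geometric series
gives
\begin{equation}
\label{eq:size}
  \abs z<(1+\sqrt2)\,2^{\ell/2}\qquad(z\in D_\ell).
\end{equation}

\begin{lemma}
\label{lem:digits}
Let $a,b,c\in D_\ell$ satisfy \eqref{eq:irt}, and let $j\ge0$ be such that
$a_l=b_l=c_l$ for every $l<j$. Then, in $\F_2$,
\[
  c_j=a_j\qquad\text{and}\qquad b_j=a_j+a_{j+1}+c_{j+1}.
\]
\end{lemma}

\begin{proof}
Subtracting the common initial part and dividing by $\beta^j$ preserves
\eqref{eq:irt}, so we may assume that $j=0$. Reduction modulo $\beta$ gives
$c_0=a_0$. Consequently $b-a=(c-a)/\beta\equiv c_1-a_1\pmod\beta$, which is the
second assertion.
\end{proof}

It is convenient to build a set of vectors first and to move it to the plane
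afterwards. This step is standard; versions of it appear in
\cite{CPQ,HS,Korsky}.

\begin{lemma}
\label{lem:concatenation}
Let $S\subseteq D_{\ell_1}\times\cdots\times D_{\ell_N}$, and suppose that
vectors $a,b,c\in S$ satisfy \eqref{eq:irt} only if $a=b=c$. Put
$L=\ell_1+\cdots+\ell_N+7N$. Then $F(n)\ge\abs S$ whenever $n\ge6\cdot2^{L/2}$.
\end{lemma}

\begin{proof}
Let $e_1=0$ and $e_{k+1}=e_k+\ell_k+7$. The map
\[
  \Phi\bigl(z^{(1)},\ldots,z^{(N)}\bigr)=\sum_{k=1}^N z^{(k)}\beta^{e_k}
\]
concatenates the expansions, separated by seven zeros, so it maps $S$
injectively into $D_L$. Suppose that $\Phi(a),\Phi(b),\Phi(c)$ satisfy
\eqref{eq:irt}, and put $\delta_k=c^{(k)}+ia^{(k)}-\beta b^{(k)}$. Then
$\sum_k\delta_k\beta^{e_k}=0$, while \eqref{eq:size} gives
\[
  \abs{\delta_k}<(2+\sqrt2)(1+\sqrt2)\,2^{\ell_k/2}<\abs\beta^{\ell_k+7}.
\]
The first nonzero $\delta_k$ would be a multiple of $\beta^{\ell_k+7}$, which
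this bound excludes. Thus $a,b,c$ satisfy \eqref{eq:irt}, and $a=b=c$.
By Observation~\ref{obs:irt}, $\Phi(S)$ is IRT-free. By \eqref{eq:size}, it
lies in a square grid with at most $2(1+\sqrt2)2^{L/2}+1\le6\cdot2^{L/2}$
points on each side.
\end{proof}

If Lemma~\ref{lem:digits} is applied to $m$ coordinates at once, then the
digits of $a$, $c$ and $b$ in positions $j$ and $j+1$ form a configuration
\[
  (x,y),\qquad(x,y+d),\qquad(x+d,z)
\]
in $\F_2^m\times\F_2^m$. This is a \emph{skew corner} in the sense of Pratt
\cite{Pratt}; see also \cite{Beker,PZ}. The following definition describes what
we need in order to conclude that $d=0$.

\begin{definition}
\label{def:check}
A \emph{check pair of type $(m,M)$} consists of maps $h\colon\F_2^m\to\Z/M\Z$
and $g\colon\F_2^m\times\F_2^m\to\Z/M\Z$ such that, for all $x,y,y'\in\F_2^m$,
\begin{equation}
\label{eq:check}
  h(x+y+y')=h(x)\ \text{ and }\ g(x,y)=g(x,y')
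  \quad\Longrightarrow\quad y=y'.
\end{equation}
\end{definition}

\begin{example}
\label{ex:small}
The maps
\[
  h(x)=x_1x_2+x_1+x_2+x_3,\qquad g(x,y)=x_1y_2+x_2y_1+y_3
\]
form a check pair of type $(3,2)$. Indeed, for $d=y+y'$ we have
$g(x,y)+g(x,y')=g(x,d)$ and
\[
  h(x+d)+h(x)=g(x,d)+d_1d_2+d_1+d_2.
\]
The hypotheses of \eqref{eq:check} therefore give $d_1d_2+d_1+d_2=0$, that is,
$d_1=d_2=0$. Then also $d_3=g(x,d)=0$.
\end{example}

\begin{theorem}
\label{thm:general}
If there is a check pair of type $(m,M)$, then for all sufficiently large $n$,
\[
  F(n)\ge n^{\alpha}\exp\bigl(-C(\log n)^{2/3}\bigr),
  \quad\text{where}\quad
  \alpha=2-\frac{2\log_2M}{m}
\]
and $C$ depends only on $m$ and $M$.
\end{theorem}

\begin{proof}
Let $R$ be a positive integer and $T=R^2$. Consider all arrays
\[
  w=(w_{r,t}),\qquad w_{r,t}\in\F_2^m,\qquad 1\le r\le R,\quad 1\le t\le T.
\]
We set $w_{r,t}=0$ for every other pair of integers $(r,t)$. Split row $r$
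into $r$ interlaced expansions
\[
  Z_{r,s}(w)=\sum_{j\ge0}w_{r,s+jr}\,\beta^j\in\Zi^m\qquad(1\le s\le r),
\]
where the entries are read as vectors in $\{0,1\}^m$. Thus the digit that
follows $w_{r,t}$ in its expansion is $w_{r,t+r}$. Let $Z(w)$ be the list of
all the $Z_{r,s}(w)$. It consists of $N=mR(R+1)/2$ Gaussian integers with $mRT$
digits altogether, and it determines $w$.

For $1\le r\le R+1$ and $1\le t\le T+R$ define the checksum
\begin{equation}
\label{eq:checksum}
  \sigma_{r,t}(w)=h(w_{r,t})+g(w_{r-1,\,t-r+1},\,w_{r-1,\,t})\in\Z/M\Z.
\end{equation}
There is a set $W$ of arrays on which every checksum is constant and which
satisfies
\begin{equation}
\label{eq:pigeonhole}
  \abs W\ge 2^{mRT}M^{-(R+1)(T+R)}.
\end{equation}

Suppose that $a,b,c\in W$ and that $Z(a),Z(b),Z(c)$ satisfy \eqref{eq:irt}.
We claim that $a=b=c$. If not, choose a position $(r,t)$ at which the three
arrays are not all equal, with $t$ minimal and, subject to this, with $r$
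minimal. Put
\[
  x=a_{r,t},\qquad y=a_{r,t+r},\qquad y'=c_{r,t+r}.
\]
The digits that precede position $(r,t)$ in its expansion lie in columns
smaller than $t$, where the arrays agree. Lemma~\ref{lem:digits}, applied to
each of the $m$ coordinates, gives
\begin{equation}
\label{eq:corner}
  c_{r,t}=x,\qquad b_{r,t}=x+y+y'.
\end{equation}

First compare $\sigma_{r,t}(a)$ with $\sigma_{r,t}(b)$. Both arguments of $g$
in \eqref{eq:checksum} lie in row $r-1$ and in columns at most $t$, so they are
the same for $a$ and $b$. The $g$-terms cancel, and we are left with
\begin{equation}
\label{eq:h}
  h(x)=h(x+y+y').
\end{equation}

Next compare the values at $a$ and $c$ of
\[
  \sigma_{r+1,t+r}(w)=h(w_{r+1,t+r})+g(w_{r,t},w_{r,t+r}).
\]
Here $a_{r+1,t+r}=c_{r+1,t+r}$. Indeed, if this position is outside the array,
then both entries are zero. Otherwise the digits that precede it in its
expansion lie in the columns $t+r-j(r+1)\le t-1$ with $j\ge1$. The three arrays
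agree there, so the first assertion of Lemma~\ref{lem:digits} applies. This
time the $h$-terms cancel, and by \eqref{eq:corner},
\begin{equation}
\label{eq:g}
  g(x,y)=g(x,y').
\end{equation}
Equations \eqref{eq:h} and \eqref{eq:g} imply $y=y'$. Now \eqref{eq:corner}
shows that the arrays agree at $(r,t)$. This contradiction proves the claim.

By Lemma~\ref{lem:concatenation}, $F(n)\ge\abs W$ if $n\ge6\cdot2^{L/2}$, where
$L=mR^3+7mR(R+1)/2$. Given a large $n$, take the largest $R$ for which this
holds. Then $mR^3=2\log_2n-O(R^2)$ and $R=O((\log n)^{1/3})$. Hence
\eqref{eq:pigeonhole} yields
\[
  \log_2\abs W\ge(m-\log_2M)R^3-O(R^2)
  \ge\alpha\log_2n-O\bigl((\log n)^{2/3}\bigr).\qedhere
\]
\end{proof}

\noindent
With Example~\ref{ex:small}, Theorem~\ref{thm:general} gives
$F(n)\ge n^{4/3-o(1)}$. Had we prescribed the values of $g$ and $h$ separately,
$M$ would have been replaced by $M^2$ and the exponent would have been only
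$2/3$.

\section{A specific scheme}
\label{sec:scheme}

It remains to find check pairs for which $(\log_2M)/m$ is small. We obtain them
from skew-corner-free sets that have many columns, all of them large. Such sets
in turn come from the following analogue of the peeling orders of \cite{KS}.
Related notions are the reducible sets of \cite{EHPS,ER} and the acyclic sets
of \cite{CFTZ}.

\begin{definition}
\label{def:peeling}
A \emph{peeling sequence} in a finite vector space $V$ over $\F_2$ is a list
$(x_1,B_1),\ldots,(x_q,B_q)$ of points $x_j\in V$ and nonempty sets
$B_j\subseteq V$ such that
\begin{equation}
\label{eq:peeling}
  x_l\notin x_j+B_j+B_j\qquad\text{whenever }l<j.
\end{equation}
Its \emph{length} is $q$ and its \emph{width} is $\min_j\abs{B_j}$.
\end{definition}

\noindent
Since $0\in B_j+B_j$, the points of a peeling sequence are distinct.

\begin{proposition}
\label{prop:peeling}
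If $\F_2^m$ contains a peeling sequence whose length and width are both at
least $q$, where $m$ and $q$ are positive integers, then
\[
  F(n)\ge n^{(2\log_2q)/m-o(1)}.
\]
\end{proposition}

\begin{proof}
Keep only the first $q$ terms of the sequence. Let $k\ge1$ and $V=(\F_2^m)^k$.
Among the $q^k$ vectors $x=(x_{j_1},\ldots,x_{j_k})$, choose a set $X$ of size
at least $q^k/(qk)$ on which $j_1+\cdots+j_k$ is constant. For $x\in X$ put
$B(x)=B_{j_1}\times\cdots\times B_{j_k}$, so that $\abs{B(x)}\ge q^k$. Then
\begin{equation}
\label{eq:skewfree}
  x\in X,\quad y,y'\in B(x),\quad x+y+y'\in X
  \quad\Longrightarrow\quad y=y'.
\end{equation}
Indeed, by \eqref{eq:peeling}, each of the $k$ indices of $x+y+y'$ is at least
the corresponding index of $x$. The two sums of indices are equal, so
$x+y+y'=x$.

Let
\[
  M=\bigl\lceil mk\cdot qk\cdot(2^m/q)^k\bigr\rceil.
\]
Any subset of $V$ of size at least $q^k/(qk)$ has $M$ translates that cover
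$V$, because $M$ independent random translates miss a given point with
probability at most $e^{-mk}<1/\abs V$. Thus we can write
\[
  V=\bigcup_{s\in\Z/M\Z}(X+u_s)
  \qquad\text{and}\qquad
  V=\bigcup_{s\in\Z/M\Z}\bigl(B(x)+v_{x,s}\bigr)\quad\text{for each }x\in X.
\]
For every $x\in V$ choose $h(x)$ so that $\tilde x=x+u_{h(x)}$ lies in $X$.
For every $x,y\in V$ then choose $g(x,y)$ so that
$y+v_{\tilde x,g(x,y)}\in B(\tilde x)$.

Assume the hypotheses of \eqref{eq:check}. The first one gives
$\tilde x+y+y'\in X$. The second gives $y+v,\,y'+v\in B(\tilde x)$ for a common
vector $v$. By \eqref{eq:skewfree}, $y=y'$. Therefore $(h,g)$ is a check pair
of type $(mk,M)$. As $k\to\infty$, the ratio $(\log_2M)/(mk)$ tends to
$1-(\log_2q)/m$, and Theorem~\ref{thm:general} completes the proof.
\end{proof}

\begin{example}
\label{ex:entropy}
Let $H(p)=-p\log_2p-(1-p)\log_2(1-p)$, and let $\theta=0.77290\ldots$ be the
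solution of $H(\theta)=\theta$ in $(0,1)$. List, in any order, the vectors
$x\in\F_2^m$ with exactly $\lfloor\theta m\rfloor$ zero coordinates. Pair each
$x$ with the subspace of vectors supported on those coordinates. Adding a
nonzero vector of this subspace to $x$ decreases the number of zeros, so we
have a peeling sequence. Its width is $2^{\lfloor\theta m\rfloor}$ and its
length is $\binom m{\lfloor\theta m\rfloor}=2^{\theta m-o(m)}$. Letting
$m\to\infty$ in Proposition~\ref{prop:peeling} gives
\[
  F(n)\ge n^{2\theta-o(1)},\quad\text{where}\quad 2\theta=1.5458\ldots.
\]
\end{example}

\begin{remark}
Under the correspondence $(x,y)\mapsto x+2y$, Example~\ref{ex:entropy} is the
progression-free set in $(\Z/4\Z)^m$ formed by the words in $0,1,2$ with a
prescribed number of ones; see Elsholtz and Pach \cite{EP}. In that setting one
maximizes the product of the length and the width, whereas we need their
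minimum. The same balance, with the same constant $\theta$, occurs for the
write-once memories of Rivest and Shamir \cite{RivestShamir}.
\end{remark}

\section{The nested nine-letter construction}
\label{sec:nested}

All the sets $B_j$ in Example~\ref{ex:entropy} are subspaces. We can do a
little better by using a five-element set in place of a plane.

Let $E\cong\F_2^4$ be the space of subsets of $\{1,2,3,4,5\}$ of even size,
with symmetric difference as addition. We abbreviate $\{1,2\}$ to $12$, and so
on. Angle brackets denote linear span, and $E_s$ is the hyperplane of those
members of $E$ that do not contain $s$. Table~\ref{tab:letters} assigns to each
letter $j\in\{1,\ldots,9\}$ an affine subspace $P_j\subset E$ of codimension
$k_j$ and a set $A_j\subseteq E$. Let $W_j=P_j+P_j$ be the direction of $P_j$,
and put
\[
  P_1^*=P_1\setminus\{45\},\qquad P_j^*=P_j\quad(2\le j\le9).
\]

\begin{table}[ht]
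\centering
\begin{tabular}{clllcc}
\toprule
$j$ & $P_j$ & $A_j$ & $P_j+A_j+A_j$ & $k_j$ & $\abs{A_j}$\\
\midrule
1 & $\{2345,1345,1245,45\}$ & $E$ & $E$ & 2 & 16\\
2 & $\{1235\}$ & $E_4$ & $E_4$ & 4 & 8\\
3 & $\{1234\}$ & $E_5$ & $E_5$ & 4 & 8\\
4 & $\{\emptyset\}$ & $\{\emptyset,15,25,35,45\}$
  & $\emptyset$ and all ten pairs & 4 & 5\\
5 & $\{12\}$ & $\langle13,25\rangle$ & $\{12,15,23,35\}$ & 4 & 4\\
6 & $\{34\}$ & $\langle13,45\rangle$ & $\{14,15,34,35\}$ & 4 & 4\\
7 & $\{15,25\}$ & $\langle12,35\rangle$ & $\{13,15,23,25\}$ & 3 & 4\\
8 & $\{35,45\}$ & $\langle15,34\rangle$ & $\{13,14,35,45\}$ & 3 & 4\\
9 & $\{13,14,23,24\}$ & $\langle12,34\rangle$ & $\{13,14,23,24\}$ & 2 & 4\\
\bottomrule
\end{tabular}
\caption{The nine letters.}
\label{tab:letters}
\end{table}

\noindent
The following facts can be read off the table.

\begin{observation}
\label{obs:table}
The sets $P_1^*,\ldots,P_9^*$ partition $E$. Each $A_j$ is a union of cosets of
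$W_j$. If $l<j$, then $P_l^*$ is disjoint from $P_j+A_j+A_j$.
\end{observation}

Call a word in the letters $1,\ldots,9$ \emph{admissible} if no $1$ is
immediately followed by a $9$. For a vector $\nu=(\nu_1,\ldots,\nu_9)$ of
nonnegative integers, let $\cW(\nu)$ be the set of admissible words in which
each letter $j$ occurs exactly $\nu_j$ times. Such a word arises uniquely from
a word in the letters $1,\ldots,8$ by inserting $9$'s at the beginning or after
letters other than $1$. Hence
\begin{equation}
\label{eq:count}
  \abs{\cW(\nu)}=\frac{(\nu_1+\cdots+\nu_8)!}{\nu_1!\cdots\nu_8!}
  \binom{\nu_2+\cdots+\nu_9}{\nu_9}.
\end{equation}
Put $m(\nu)=\sum_jk_j\nu_j$ and $V(\nu)=E\oplus\F_2^{m(\nu)}$. For every $\nu$
we write $\pi$ for the projection of $V(\nu)$ onto $E$.

\begin{proposition}
\label{prop:nested}
The space $V(\nu)$ contains a peeling sequence $(x_w,B_w)$, indexed by the
words $w\in\cW(\nu)$ in lexicographic order, such that
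\begin{equation}
\label{eq:width}
  \abs{B_w}=2^{m(\nu)+4}\prod_{j=1}^9
  \left(\frac{\abs{A_j}}{16}\right)^{\nu_j}
\end{equation}
for every $w$, and such that $\pi(x_w)\notin P_9$ unless $w$ begins with $9$.
\end{proposition}

\begin{proof}
We use induction on $\nu_1+\cdots+\nu_9$. For the empty word take the single
pair $(\emptyset,E)$.

Let $\nu\ne0$. For each $j$ with $\nu_j>0$, let $\nu^{(j)}$ be obtained from
$\nu$ by decreasing $\nu_j$ by one. The affine subspace $\pi^{-1}(P_j)$ of
$V(\nu)$ has the same dimension as $V(\nu^{(j)})$. Choose an affine bijection
\[
  \phi_j\colon V(\nu^{(j)})\longrightarrow\pi^{-1}(P_j),
\]
and let $\psi_j$ be its linear part, whose image is $\pi^{-1}(W_j)$. For $j=1$
we require that $\phi_1$ map $\pi^{-1}(P_9)\subset V(\nu^{(1)})$ onto
$\pi^{-1}(\{45\})\subset\pi^{-1}(P_1)$. This is possible because both are
affine subspaces of codimension $2$ in the respective spaces.

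Let $U_j$ be a linear complement of $W_j$ in $E$, so that
\begin{equation}
\label{eq:direct}
  V(\nu)=U_j\oplus\pi^{-1}(W_j).
\end{equation}
Since $A_j$ is a union of cosets of $W_j$, the set $C_j=A_j\cap U_j$ has
$2^{k_j}\abs{A_j}/16$ elements. For a word $w=jw'\in\cW(\nu)$ define
\[
  x_w=\phi_j(x_{w'}),\qquad B_w=C_j+\psi_j(B_{w'}).
\]
By \eqref{eq:direct}, $\abs{B_w}=\abs{C_j}\abs{B_{w'}}$, which gives
\eqref{eq:width}. Moreover, $\pi(x_w)\in P_j^*$. This is immediate for $j\ge2$.
For $j=1$ the word $w'$ does not begin with $9$, so $\pi(x_{w'})\notin P_9$,
and the choice of $\phi_1$ gives $\pi(x_w)\ne45$. In particular,
$\pi(x_w)\in P_9$ only if $j=9$.

It remains to show that $x_v\notin x_w+B_w+B_w$ whenever $v=lv'$ precedes
$w=jw'$. If $l<j$, this follows from Observation~\ref{obs:table}, because
\[
  \pi(x_v)\in P_l^*,\qquad \pi(x_w+B_w+B_w)\subseteq P_j+A_j+A_j.
\]
If $l=j$, then $x_v+x_w=\psi_j(x_{v'}+x_{w'})$. By \eqref{eq:direct}, this
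vector can lie in $B_w+B_w$ only if $x_{v'}+x_{w'}\in B_{w'}+B_{w'}$. The
induction hypothesis excludes this, as $v'$ precedes $w'$.
\end{proof}

Choosing $\nu$ so that the length and the width are nearly equal, we arrive at
the main result.

\begin{theorem}
\label{thm:main}
For all sufficiently large $n$,
\[
  F(n)\ge n^{\alpha},
  \quad\text{where}\quad
  \alpha=\frac{526+12\log_25}{357}=1.55143\ldots.
\]
\end{theorem}

\begin{proof}
For a positive integer $s$, apply Proposition~\ref{prop:nested} with
\[
  \nu=s\cdot(153,\,28,\,28,\,12,\,8,\,8,\,10,\,10,\,6).
\]
Then $m(\nu)=714s$. By \eqref{eq:width}, the width of the peeling sequence is
$2^{\kappa s+4}$, where
\[
  \kappa=714-56-12\log_2\frac{16}5-2\cdot42=526+12\log_25=553.863\ldots.
\]
By \eqref{eq:count} and Stirling's formula, its length is
$2^{\lambda s-O(\log s)}$, where
\begin{align*}
  \lambda&=\log_2\frac{257^{257}}{153^{153}\,28^{56}\,12^{12}\,8^{16}\,10^{20}}
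  +\log_2\frac{110^{110}}{104^{104}\,6^{6}}\\
  &=520.395\ldots+33.594\ldots>553.98>\kappa.
\end{align*}
Fix $s$ so large that the length exceeds the width. The space $V(\nu)$ has
dimension $714s+4$, so Proposition~\ref{prop:peeling} gives
$F(n)\ge n^{\alpha_s-o(1)}$ with
\[
  \alpha_s=\frac{2(\kappa s+4)}{714s+4}>\frac{2\kappa}{714}=\alpha.
\]
The strict inequality absorbs the $o(1)$ term.
\end{proof}

\section{Concluding remarks}

We have not decided whether $F(n)=n^{2-o(1)}$, and we do not claim that the
exponent in Theorem~\ref{thm:main} is the best that check pairs can give.
Any better check pair improves it directly through Theorem~\ref{thm:general}.

This route cannot, however, lead to the exponent $2$. Given a check pair of
type $(m,M)$, take at least $4^m/M^2$ pairs $(x,y)\in\{0,1\}^m\times\{0,1\}^m$
on which both $h(x)$ and $g(x,y)$ are constant, and form the vectors
$x+2y\in(\Z/4\Z)^m$. Suppose that three of them satisfy
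\[
  (x+2y)+(x'+2y')=2(x''+2y'').
\]
Then $x'=x$ and $x''=x+y+y'$ in $\F_2^m$, so $y=y'$ by \eqref{eq:check}. Thus
no three distinct vectors of the set form an arithmetic progression. Croot, Lev
and Pach \cite{CLP} proved that such a set has at most $4^{\gamma m}$ elements,
where $\gamma\approx0.926$. Hence the exponent in Theorem~\ref{thm:general} is
always at most $2\gamma<1.86$.

\end{document}
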